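\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf A Short Proof of the Bismut Formula for Distribution-Path Dependent SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\C{\mathscr C}\def\F{\mathscr F}\def\L{\mathscr L}\def\B{\mathscr B}
\def\Pp{\mathscr P_p}\def\LL{\mathbb L}\def\HH{\mathcal H}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\si{\sigma}\def\nn{\nabla}
\def\<{\langle}\def\>{\rangle}\def\sech{\operatorname{sech}}
\maketitle

\begin{abstract}
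To differentiate the law of a McKean--Vlasov SDE with memory in its initial distribution, Bao, Ren and Wang established a Bismut formula for the Lions derivative. We give a shorter proof, covering their general criterion and their additive, multiplicative and degenerate cases. The chain rule is reduced to finitely many particles, one $L^1$ estimate linearizes the equation in both the initial value and the noise, and a density argument makes continuity of the Bismut weight unnecessary. The formula is thereby extended from bounded continuous to bounded measurable test functions. Some points of the original statements are corrected, with counterexamples.
\end{abstract}

\section{Introduction}

The formula of Bismut \cite{Bis} and Elworthy--Li \cite{EL} expresses the derivative of a diffusion semigroup as the expectation of the test function times a random weight. It was extended to equations with memory in \cite{BWY}, to degenerate equations with nonlinear drift in \cite{WZ}, and to the Lions derivative of McKean--Vlasov SDEs in \cite{RW}. Bao, Ren and Wang \cite{BRW} treated memory and distribution dependence together. Their Bismut formula consists of a general criterion \cite[Theorem 6.1]{BRW} and its three applications \cite[Theorems 6.2--6.4]{BRW}.

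The proof in \cite{BRW} derives a chain rule from the isomorphism theorem for measure spaces, and carries out two separate $L^2$ differentiations of the solution. To pass from directional to Lions differentiability, it needs in each model the continuity of the weight in the initial law, uniformly in the direction. It reaches only continuous test functions, because the short-time argument of \cite{RW} fails in the presence of memory; see \cite[Remark 6.1]{BRW}. The later works \cite{HSW,W} allow singular coefficients but have no memory, and they obtain Lions differentiability under additional integrability or uniform continuity conditions.

Our purpose is to show that much of this work can be avoided. The main observation is that an $L^2$ bound on the weight already bounds the first order Taylor remainder, asymptotically, by the $L^2$ norm of the test function under the terminal law. So differentiability passes from smooth to measurable test functions by density, and the weights at two initial laws never have to be compared. For smooth test functions it suffices to linearize the solution in $L^1$, where the remainder is handled by the Cauchy--Schwarz inequality. The chain rule follows from its definition, since finitely many particles moving along distinct lines meet only finitely often. Finally, one nonsingular control serves for both additive and multiplicative noise, and the degenerate control inverts a single matrix.

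We keep from \cite{RW,BRW} the scheme of matching a variation of the initial value with a variation of the noise, and the interpolation identity \eqref{int}. Integration by parts through Girsanov's theorem is due to Bismut. The non-degenerate control combines the cut-offs of \cite{EL,BWY}, with a separate mean-field term as in \cite{W}. The degenerate control simplifies that of \cite{WZ}. Discretization was used for a related purpose in \cite{WuZ}.

\medskip

Fix $r_0>0$ and $p\ge2$, and put $p^*=p/(p-1)$. Let $\C=C([-r_0,0];\R^d)$ with the uniform norm $\|\cdot\|$; the same symbol denotes operator norms. Let $\Pp$ be the space of probability measures $\mu$ on $\C$ with $\|\mu\|_p:=\mu(\|\cdot\|^p)^{1/p}<\infty$, under the Wasserstein distance $\W_p$. For a random variable $\xi$, we write $\L_\xi$ for its law and $\|\xi\|_q$ for its $L^q(\P)$ norm. With $X_t=X(t+\cdot)\in\C$, the equation is
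\begin{equation}\label{sde}
\d X(t)=b(t,X_t,\mu_t)\,\d t+\si(t,X_t,\mu_t)\,\d W(t),\qquad \mu_t=\L_{X_t}.
\end{equation}
Here $W$ is an $m$-dimensional $(\F_t)$-Brownian motion, $\F_0$ is atomless, and $X_0\in\LL:=L^p(\Omega\to\C,\F_0,\P)$. We study
$$(P_Tf)(\mu)=\E f(X_T),\qquad \L_{X_0}=\mu,$$
for $f\in\B_b$ (bounded measurable functions on $\C$) and $f\in C_b^1$ ($C^1$ functions with bounded derivative).

We prove all assertions of \cite[Theorems 6.1--6.4]{BRW}, subject to the following corrections of the arXiv text. Section 6 shows that each of them is necessary.
\begin{enumerate}
\item[(a)] The minus sign in front of the formulas of Theorems 6.2--6.4 must be deleted. In Theorems 6.2 and 6.4, the mean-field term of the weight must involve the derivative of the solution.
\item[(b)] When $\nn b$ is unbounded, the constant in Theorem 6.4 must be allowed to depend on $\mu$, as it does in Theorem 6.2.
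\item[(c)] The $C^1$ hypothesis must be read as including joint continuity of the path derivative in $(\xi,\mu)$. This is how it is used in \cite[Lemma 5.2]{BRW}.
\end{enumerate}
The long time estimates of \cite[Section 7]{BRW}, for equations having no Bismut formula, are not considered here.

Section 2 contains the chain rule and Section 3 the basic estimate. In Section 4 we linearize \eqref{sde}, and in Section 5 we prove the Bismut formula. Section 6 compares the results with the printed ones and is not used in their proofs.

\section{Derivatives in probability measures}

We use the notions of \cite{BRW}. Let $T_{\mu,p}=L^p(\C\to\C;\mu)$.

\begin{defn}
A continuous function $F:\Pp\to\R$ is \emph{intrinsically differentiable} at $\mu$ if
$$D^L_\phi F(\mu):=\lim_{\vv\downarrow0}\vv^{-1}\big\{F(\mu\circ({\rm Id}+\vv\phi)^{-1})-F(\mu)\big\}$$
exists and is a bounded linear functional of $\phi\in T_{\mu,p}$. Its norm is denoted by $\|D^LF(\mu)\|_{T^*_{\mu,p}}$. The function is \emph{$L$-differentiable} at $\mu$ if in addition
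$$F(\mu\circ({\rm Id}+\phi)^{-1})-F(\mu)-D^L_\phi F(\mu)=o(\|\phi\|_{T_{\mu,p}}).$$
It belongs to $C^1(\Pp)$ if this holds at every $\mu$ and $D_\phi^LF(\mu)=\int\<D^LF(\mu)(x),\phi(x)\>\mu(\d x)$ for a jointly continuous map $D^LF:\Pp\times\C\to\C^*$.
\end{defn}

We shall use the following fact, where $q,q'\in(1,\infty)$ are conjugate exponents.
\begin{enumerate}
\item[(V)] If $U_n\to0$ in probability, $(U_n)$ is bounded in $L^q$, and $(|V_n|^{q'})$ is uniformly integrable, then $\E|U_nV_n|\to0$.
\end{enumerate}
Indeed, $\E|U_nV_n|\le\delta\E|V_n|+\|U_n\|_q\|V_n1_{\{|U_n|>\delta\}}\|_{q'}$ for every $\delta>0$.

\begin{thm}\label{chain}
Let $F\in C^1(\Pp)$ with $\sup_\mu\|D^LF(\mu)\|_{L^{p^*}(\mu)}\le K$. Write $G(Y)=D^LF(\L_Y)(Y)$, and let $Y,\zeta\in L^p(\Omega\to\C)$.
\begin{enumerate}
\item[$(1)$] We have $F(\L_{Y+\zeta})-F(\L_Y)=\int_0^1\E\<G(Y+s\zeta),\zeta\>\d s$. In particular, $F$ is $K$-Lipschitz for $\W_p$.
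\item[$(2)$] Let $R(\zeta)=F(\L_{Y+\zeta})-F(\L_Y)-\E\<G(Y),\zeta\>$, let $0\ne\vv_n\to0$, and let $(\zeta_n)$ be bounded in $L^p$. If $(\|\zeta_n\|^p)$ is uniformly integrable, or if $\L_Y$ is atomless, then $R(\vv_n\zeta_n)=o(\vv_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $Y_n\to Y$ in $L^p$, then $\|G(Y_n)-G(Y)\|$ is bounded in $L^{p^*}$ and tends to $0$ in probability. So by (V), $\E\<G(Y),\zeta\>$ is continuous in $(Y,\zeta)\in L^p\times L^p$. It is bounded by $K\|\zeta\|_p$.

(1) Both sides being continuous, we may assume that $(Y,\zeta)$ takes finitely many distinct values $(y_i,z_i)$. For all but finitely many $s$, the points $y_i+sz_i$ are distinct, so that $\zeta$ is a function of $Y+s\zeta$. At such $s$, the definition of $D^L$ gives $\frac{\d}{\d s}F(\L_{Y+s\zeta})=\E\<G(Y+s\zeta),\zeta\>$. Integrate over $[0,1]$.

(2) The first case follows from (1) and (V). In the second, we have $R(\phi(Y))=o(\|\phi(Y)\|_p)$ by definition, and $R$ is continuous. It therefore suffices, given $\zeta$ with finitely many values $z_i$, to find $\phi_k$ with $\|\phi_k(Y)\|_p=\|\zeta\|_p$ and $R(\phi_k(Y))\to R(\zeta)$.

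Partition $\C$ into countably many Borel sets $E_j$ of diameter at most $1/k$. As $\L_Y$ is atomless, $E_j$ splits into sets $E_{ij}$ of mass $\P(Y\in E_j,\zeta=z_i)$. Put $\phi_k=z_i$ on $E_{ij}$. Then $(Y,\phi_k(Y))$ and $(Y,\zeta)$ give the same mass to each $E_j\times\{z_i\}$. So, on an enlarged space, $(Y,\phi_k(Y))$ has the law of a pair $(Y_k,\zeta)$ with $\|Y_k-Y\|\le1/k$. The continuity noted above finishes the proof.
\end{proof}

\section{A linear estimate and well-posedness}

Put $a=(b,\si)$ and $\hat W(t)=(t,W(t))$, so that \eqref{sde} reads $\d X=a\,\d\hat W$. Matrices carry the Hilbert--Schmidt norm $|\cdot|$, and $\nn$ is the Fr\'echet derivative in the path variable.

\paragraph{(B)} The map $a$ is measurable and bounded on bounded sets. There are increasing functions $K_1,K_2$ such that for all $t\ge0$, $\xi,z\in\C$ and $\mu\in\Pp$:
\begin{enumerate}
\item[$(B_1)$] $\nn a(t,\xi,\mu)$ exists and is continuous in $(\xi,\mu)$, and
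$$\|\nn b(t,\xi,\mu)\|\le K_1(t)\big\{1+\|\xi\|^{(p-2)/2}+K_2(\|\mu\|_p)\big\};$$
\item[$(B_2)$] each entry $F$ of $a(t,\xi,\cdot)$ is in $C^1(\Pp)$, and $\|D^LF(\mu)\|_{L^{p^*}(\mu)}\le K_1(t)$;
\item[$(B_3)$] $2\<z(0),\nn_zb(t,\xi,\mu)\>^++|\nn_z\si(t,\xi,\mu)|^2\le K_1(t)\|z\|^2$.
\end{enumerate}

This is assumption (B) of \cite{BRW}, read as in (c), with the $L^2(\mu)$ bound in $(B_2)$ weakened to an $L^{p^*}(\mu)$ bound. It is assumed from now on. By Theorem \ref{chain}, $a$ is Lipschitz in $\mu$, uniformly in $\xi$.

Fix $T>0$. Constants $C$ do not depend on initial values and are increasing in $T$. We write
$$\bar Z(t)=\sup_{-r_0\le s\le t}|Z(s)|,\qquad [g]_t=\Big(\int_0^t|g(s)|^2\d s\Big)^{1/2},\qquad \bar Z=\bar Z(T),\qquad [g]=[g]_T.$$
We use the classical fact that a path dependent SDE with progressive, locally Lipschitz coefficients has a unique solution up to explosion (localize \cite[Chapter V, Theorem 7]{Pro}).

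Let $\mathscr K$ be the class of progressive families of linear maps $A_t=(A^0_t,A^1_t):\C\to\R^d\times\R^{d\times m}$ such that $\|A_t\|$ is dominated by a continuous adapted process and
$$2\<z(0),A_t^0z\>^++|A^1_tz|^2\le K_1(T)\|z\|^2,\qquad z\in\C,\ t\le T.$$
By convexity, all the averages of $\nn a$ along segments that occur below belong to $\mathscr K$.

\begin{lem}\label{lin}
Let $A\in\mathscr K$, let $\xi$ be $\F_0$-measurable, and let $g$ be progressive with $[g]<\infty$. Then
$$\d Z(t)=\{A_tZ_t+g(t)\}\,\d\hat W(t),\qquad Z_0=\xi,$$
has a unique solution $Z=S_A(\xi,g)$. It is linear in $(\xi,g)$, and for $q\ge1$,
$$\|\bar Z(t)\|_q\le C_q\big(\|\xi\|_q+\|[g]_t\|_q\big),\qquad t\le T.$$
\end{lem}

\begin{proof}
By localization, assume that the right side is finite and stop $Z$ when $|Z|$ reaches $n$. A bound uniform in $n$ also excludes explosion. Let $s<t\le s+\delta$ and $I=\delta\bar Z(t)^2+[g]_t^2$. It\^o's formula gives $\bar Z(t)^2\le\bar Z(s)^2+CI+\sup_{[s,t]}|N|$, where $N$ is a local martingale with $N(s)=0$ and $\<N\>(t)\le C\bar Z(t)^2I$. By the BDG and Young inequalities,
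$$\E\bar Z(t)^q\le C\E\bar Z(s)^q+\big(\tfrac14+C\delta^{q/2}\big)\E\bar Z(t)^q+C\E[g]_t^q.$$
Choose $\delta$ with $C\delta^{q/2}\le\frac14$ and iterate.
\end{proof}

\begin{lem}\label{wp}
For $X_0\in\LL$, equation \eqref{sde} has a unique solution with $\bar X\in L^p$, and its law depends only on $\L_{X_0}$. Any two solutions satisfy
$$\|\bar X\|_p\le C(1+\|X_0\|_p),\qquad \|\overline{X-X'}\|_p\le C\|X_0-X_0'\|_p.$$
\end{lem}

\begin{proof}
Freeze the measure argument at $\gamma\in C([0,T];\Pp)$. Up to explosion, the solution of the frozen equation is $Y=S_A(X_0,a(\cdot,0,\gamma))$ with $A_t=\int_0^1\nn a(t,sY_t,\gamma_t)\d s$. Lemma \ref{lin}, applied to the stopped equation, excludes explosion and gives
$$\E\bar Y(t)^p\le C\Big(1+\|X_0\|_p^p+\int_0^t\|\gamma_s\|_p^p\,\d s\Big).$$
Likewise, the difference of two frozen solutions solves a linear equation with $|g(t)|\le C\W_p(\gamma_t,\gamma'_t)$, so that
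$$\E\,\overline{Y-Y'}(t)^p\le C\Big(\|X_0-X'_0\|_p^p+\int_0^t\W_p(\gamma_s,\gamma_s')^p\,\d s\Big).$$
Thus a power of the map $\gamma\mapsto(\L_{Y_t})_{t\le T}$ is a contraction. By the Yamada--Watanabe theorem, the law of $Y$ depends only on $\gamma$ and $\L_{X_0}$. Gronwall's lemma gives the bounds.
\end{proof}

\section{Derivatives in the initial value and in the noise}

Fix a solution $X$, and put $A_t=\nn a(t,X_t,\mu_t)$ and $S=S_A$. Both derivatives come from the next lemma.

\begin{lem}\label{rem}
Let $X^n=X+\vv_n\Delta^n$, where $0\neq\vv_n\to0$ and the $\Delta^n$ are continuous adapted processes with $\sup_n\|\bar\Delta^n\|_p<\infty$. Let $\gamma^n\to(\mu_t)_{t\le T}$ in $C([0,T];\Pp)$, and put
$$A^n_t=\int_0^1\nn a(t,X_t+s\vv_n\Delta^n_t,\gamma^n_t)\,\d s,\qquad r^n=S\big(0,(A^n_\cdot-A_\cdot)\Delta^n_\cdot\big).$$
Then $\E\bar r^n\to0$. Moreover, $\vv_n^{-1}\{f(X_T^n)-f(X_T)\}-\nn_{\Delta_T^n}f(X_T)\to0$ in $L^1$ for $f\in C^1_b$.
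\end{lem}

\begin{proof}
By Lemma \ref{lin} with $q=1$ and the Cauchy--Schwarz inequality,
$$(\E\bar r^n)^2\le C\|\bar\Delta^n\|_2^2\ \E\int_0^T\|A^n_t-A_t\|^2\d t.$$
By $(B_1)$ and $(B_3)$, the integrand tends to $0$ in measure and is at most a constant times $(1+\bar X+\bar X^n)^{p-2}$, which is uniformly integrable. So the right side tends to $0$. The second assertion follows in the same way, with $\nn f$ in place of $\nn a$.
\end{proof}

\subsection{The initial value}

For $\zeta\in L^p(\Omega\to\C)$, let
$$M_t(\zeta)=\E\big\<D^La(t,\eta,\cdot)(\mu_t)(X_t),\zeta\big\>\big|_{\eta=X_t},\qquad\text{so that}\quad |M_t(\zeta)|\le C\|\zeta\|_p.$$
Its drift component is denoted by $M^b_t$. For a continuous adapted $Z$ with $\bar Z\in L^p$, write $MZ$ for the process $M_t(Z_t)$. This process is progressive, being a limit of difference quotients of $a$ by Theorem \ref{chain}. By Lemma \ref{lin}, Picard iteration and Gronwall's lemma, for $\xi\in\LL$ and $[g]\in L^p$ the equation $Z=S(\xi,MZ+g)$ has a unique such solution, and
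\begin{equation}\label{mf}
\|\bar Z\|_p\le C\big(\|\xi\|_p+\|[g]\|_p\big).
\end{equation}
Let $v^\xi=S(\xi,Mv^\xi)$ be the solution for $g=0$. It is linear in $\xi$.

\begin{prp}\label{init}
Let $0\ne\vv_n\to0$, let $(\xi_n)$ be bounded in $\LL$, and let $X^n$ solve \eqref{sde} from $X_0+\vv_n\xi_n$. Suppose that $\xi_n=\xi$ for all $n$, or that $\mu_t$ is atomless for a.e.\ $t$. Then $\Delta^n=(X^n-X)/\vv_n$ satisfies $\E\,\overline{\Delta^n-v^{\xi_n}}\to0$, and
$$\E f(X^n_T)-\E f(X_T)=\vv_n\E\nn_{v_T^{\xi_n}}f(X_T)+o(\vv_n),\qquad f\in C_b^1.$$
\end{prp}

\begin{proof}
By Lemma \ref{wp}, Lemma \ref{rem} applies with $\gamma^n_t=\L_{X^n_t}$. The processes
$$m_n(t)=\vv_n^{-1}\{a(t,X_t,\gamma_t^n)-a(t,X_t,\mu_t)\}$$
are uniformly bounded, and
$$\Delta^n=S_{A^n}(\xi_n,m_n)=S(\xi_n,m_n)+r^n.$$
In particular, $(\bar r^n)$ is bounded in $L^p$. The process $\Xi^n=\Delta^n-r^n-v^{\xi_n}$ solves
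$$\Xi^n=S(0,M\Xi^n+g_n),\qquad g_n=(m_n-M\Delta^n)+Mr^n.$$

The $g_n$ are uniformly bounded. They tend to $0$ a.e., by (V) for $Mr^n$ and by Theorem \ref{chain}(2) for $m_n-M\Delta^n$. When $\xi_n=\xi$, the uniform integrability required there follows from Lemma \ref{lin}: $\Delta^n$ is the sum of $S_{A^n}(\xi1_{\{\|\xi\|\le k\}},m_n)$, which is bounded in $L^{2p}$, and $S_{A^n}(\xi1_{\{\|\xi\|>k\}},0)$, which is uniformly small in $L^p$ for large $k$. Hence $\|\bar\Xi^n\|_p\to0$ by \eqref{mf}, and Lemma \ref{rem} gives both assertions.
\end{proof}

\subsection{The noise}

Let $\HH$ be the Cameron--Martin space on $[0,T]$, with norm $[\dot h]$. For an $\HH$-valued random variable $h$, put
$$w^h=S\big(0,(\si(\cdot,X_\cdot,\mu_\cdot)\dot h,0)\big).$$
This makes sense for adapted $h$. If $\si$ does not depend on the path variable, it is an ordinary differential equation and makes sense for every $h$. We call $h\in L^2(\Omega\to\HH)$ \emph{admissible} in either of two cases:
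\begin{enumerate}
\item[(i)] $h$ is adapted; then $D^*h:=\int_0^T\<\dot h,\d W\>$;
\item[(ii)] $\si$ does not depend on the path variable, and $h$ is in the domain of the adjoint $D^*$ of the Malliavin derivative $D$.
\end{enumerate}
In (ii), $\Omega$ is the product of a space carrying $\F_0$ with Wiener space, and $D$ acts on $W$ only. The two meanings of $D^*$ agree when both apply. Among our applications, only the degenerate one uses (ii). For that case we recall two facts.
\begin{enumerate}
\item[(M1)] Let $F\in L^2$ and let $c$ be a constant. If $|F(W+h)-F(W)|\le c[\dot h]$ a.s.\ for each $h\in\HH$, then $F\in\mathbb D^{1,2}$, $\|DF\|_\HH\le c$, and $\vv^{-1}\{F(W+\vv h)-F(W)\}\to D_hF$ in probability; see \cite{ES} and \cite[Chapter 5]{Bog}.
\item[(M2)] If $F\in\mathbb D^{1,2}$, $u\in{\rm Dom}\,D^*$ and $Fu\in L^2(\Omega\to\HH)$, then $Fu\in{\rm Dom}\,D^*$ and $D^*(Fu)=FD^*u-D_uF$, provided the right side is in $L^2$; see \cite[Proposition 1.3.3]{Nua}.
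\end{enumerate}

\begin{prp}\label{ibp}
For admissible $h$ and $f\in C_b^1$, we have $\E\nn_{w^h_T}f(X_T)=\E[f(X_T)D^*h]$.
\end{prp}

\begin{proof}
(i) As $\si$ has linear growth, Lemma \ref{lin} gives $\E\bar w^h\le C(1+\|X_0\|_p)\|[\dot h]\|_2$. So both sides are continuous in $h$, and we may take $\dot h$ bounded. Let $X^\vv$ solve the equation frozen at $(\mu_t)$, started at $X_0$ and driven by $W+\vv h$. The first step in the proof of Lemma \ref{wp} applies to the drift $b+\vv\si\dot h$, and bounds $\bar X^\vv$ in $L^p$ for $|\vv|\le1$. In the notation of Lemma \ref{rem},
$$\Delta^\vv:=\vv^{-1}(X^\vv-X)=S_{A^\vv}\big(0,(\si(\cdot,X^\vv_\cdot,\mu_\cdot)\dot h,0)\big)=S\big(0,(\si(\cdot,X^\vv_\cdot,\mu_\cdot)\dot h,0)\big)+r^\vv.$$
The first expression bounds $\bar\Delta^\vv$ in $L^p$. Since $\si$ is Lipschitz, the second then gives $\E\,\overline{\Delta^\vv-w^h}\to0$.

Let $R_\vv=\exp(-\vv D^*h-\frac12\vv^2[\dot h]^2)$. By Girsanov's theorem and uniqueness in law for the frozen equation, $\E[R_\vv f(X^\vv_T)]=\E f(X_T)$. That is,
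$$\E\frac{f(X_T^\vv)-f(X_T)}{\vv}=\E\Big[f(X^\vv_T)\frac{1-R_\vv}\vv\Big].$$
As $\vv\to0$, the factors on the right converge in $L^2$ to $f(X_T)$ and $D^*h$. The left side tends to $\E\nn_{w_T^h}f(X_T)$ by Lemma \ref{rem}.

(ii) Let $\Phi$ be a Lipschitz, G\^ateaux differentiable function on $C([-r_0,T];\R^d)$. For deterministic $h$, the equation for $X(W+h)-X(W)$ has no stochastic integral, so Gronwall's lemma bounds this difference by $C[\dot h]$. The same bound holds for $w^h$. By (M1), $\Phi(X)\in\mathbb D^{1,2}$ with bounded derivative. The convergence $\Delta^\vv\to w^h$ proved in (i) gives
\begin{equation}\label{DPhi}
D_h\Phi(X)=\nn_{w^h}\Phi(X)
\end{equation}
when $\dot h$ is deterministic and bounded. Both sides are a.s.\ continuous linear functions of $h\in\HH$, so \eqref{DPhi} holds for all random $h$. Take $\Phi(X)=f(X_T)$ and use the definition of $D^*$.
\end{proof}

\section{The Bismut formula}

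\subsection{A general result}

\begin{thm}\label{main}
Assume {\bf(B)} and let $\kappa$ be an increasing function. Suppose that for all $X_0,\xi\in\LL$ there is an admissible $h=h(X_0,\xi)$ with
\begin{equation}\label{ctrl}
w_T^h=v_T^\xi,\qquad \|D^*h\|_2\le\kappa(\|X_0\|_p)\|\xi\|_p.
\end{equation}
\begin{enumerate}
\item[$(1)$] For $f\in\B_b$ and $\mu,\nu\in\Pp$,
\begin{equation}\label{tv}
|(P_Tf)(\mu)-(P_Tf)(\nu)|\le\kappa(\|\mu\|_p\vee\|\nu\|_p)\|f\|_\infty\W_p(\mu,\nu).
\end{equation}
\item[$(2)$] For $f\in\B_b\cup C_b^1$, the function $P_Tf$ is intrinsically differentiable. If $\L_{X_0}=\mu$ and $\phi\in T_{\mu,p}$, then
\begin{equation}\label{bis}
D_\phi^L(P_Tf)(\mu)=\E[f(X_T)D^*h]
\end{equation}
for every admissible $h$ with $w_T^h=v_T^{\phi(X_0)}$. Consequently,
\begin{equation}\label{grad}
\|D^L(P_Tf)(\mu)\|_{T^*_{\mu,p}}\le\kappa(\|\mu\|_p)\{(P_Tf^2)(\mu)\}^{1/2}.
\end{equation}
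\item[$(3)$] If $\si$ vanishes nowhere, then $P_Tf$ is $L$-differentiable for every $f\in\B_b$. For arbitrary $\si$, the same is true under the continuity hypothesis of \cite[Theorem 6.1(3)]{BRW}, in the form
\begin{equation}\label{cont}
\lim_{\|X_0'-X_0\|_p\to0}\ \sup_{0<\|\xi\|_p<1}\frac{\|D^*h(X_0',\xi)-D^*h(X_0,\xi)\|_2}{\|\xi\|_p}=0,\qquad X_0\in\LL.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathscr A=\B_b\cap C_b^1$. This algebra contains the constants and generates the Borel $\si$-field of $\C$. In particular, it is dense in $L^2(\mu_T)$.

(1) Let $X^s$ be the solution from $X_0+s\xi$, and let $\delta_s=D^*h(X_0+s\xi,\xi)$. For $f\in\mathscr A$, Propositions \ref{init} and \ref{ibp} show that the Lipschitz function $s\mapsto\E f(X_T^s)$ has derivative $\E[f(X^s_T)\delta_s]$. Thus
\begin{equation}\label{int}
\E f(X_T^1)-\E f(X_T)=\int_0^1\E[f(X_T^s)\delta_s]\,\d s.
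\end{equation}
The monotone class theorem extends this identity, including the measurability of the integrand, to $f\in\B_b$. Taking $(X_0,X_0+\xi)$ to be an optimal coupling of $\mu$ and $\nu$ gives \eqref{tv}.

(2) For $f\in C^1_b$, the two propositions give \eqref{bis} directly. For $f\in\B_b$, put $\Lambda_f(\xi)=\E[f(X_T)D^*h]$, where $h$ is admissible and $w^h_T=v^\xi_T$. When $f\in\mathscr A$, this equals $\E\nn_{v_T^\xi}f(X_T)$, so it is linear in $\xi$ and independent of the choice of $h$. By density, the same is true for all $f\in\B_b$. Let
$$R_f(\xi)=(P_Tf)(\L_{X_0+\xi})-(P_Tf)(\mu)-\Lambda_f(\xi).$$
Suppose that $\|\xi\|_p\le1$, and put $k=\kappa(\|\mu\|_p+1)$. Applying \eqref{tv} to $f^2$ gives $\E f^2(X^s_T)\le\mu_T(f^2)+k\|f\|_\infty^2\|\xi\|_p$. So by \eqref{int} and the Cauchy--Schwarz inequality,
$$|R_f(\xi)|\le2k\|\xi\|_p\big\{\mu_T(f^2)+k\|f\|^2_\infty\|\xi\|_p\big\}^{1/2}.$$
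Hence, for any sequence $0\ne\xi_n\to0$ in $\LL$,
\begin{equation}\label{key}
\mathcal N(f):=\limsup_{n\to\infty}\frac{|R_f(\xi_n)|}{\|\xi_n\|_p}\le2k\|f\|_{L^2(\mu_T)},\qquad f\in\B_b.
\end{equation}
As $\mathcal N$ is a seminorm, \emph{it vanishes on $\B_b$ as soon as it vanishes on $\mathscr A$}. For $\xi_n=\vv_n\phi(X_0)$, it vanishes on $\mathscr A$ by Proposition \ref{init}. This proves \eqref{bis}, and \eqref{grad} follows from \eqref{ctrl}.

(3) By \eqref{key}, we need only show that $\mathcal N=0$ on $\mathscr A$ for every sequence $(\xi_n)$. Proposition \ref{init} gives this if $\mu_t$ is atomless for $t>0$.

Suppose that $\si$ vanishes nowhere and $t>0$. Then $X$ a.s.\ has positive quadratic variation, hence infinite variation, on $I=[(t-r_0)^+,t]$. If $\P(X_t=\eta)>0$, the path $y=\eta(\cdot-t)$ therefore has infinite variation on $I$. So there are deterministic step functions $\psi_n\to0$ uniformly with $\int_I\<\psi_n,\d y\>=1$. But $\int_I\<\psi_n,\d X\>\to0$ in probability, a contradiction. Thus $\mu_t$ is atomless.

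If \eqref{cont} holds instead, then for $f\in\mathscr A$, \eqref{int} and Lemma \ref{wp} give
$$R_f(\xi)=\int_0^1\E\big[f(X^s_T)(\delta_s-\delta_0)+\{f(X^s_T)-f(X_T)\}\delta_0\big]\d s=o(\|\xi\|_p).$$
This completes the proof.
\end{proof}

In the applications $\si$ vanishes nowhere, so only \eqref{ctrl} has to be checked. For $\tau\in(0,T-r_0]$ we use the cut-off
$$\chi(t)=1\wedge(1-t/\tau)^+,\qquad t\ge-r_0.$$

\subsection{Non-degenerate noise, additive or multiplicative}

\begin{thm}\label{nondeg}
Assume {\bf(B)} with $\si(t,\xi,\mu)=\si(t,\xi(0))$ and $\|(\si\si^*)^{-1}(t,x)\|\le K_1(t)$. Let $T>r_0$ and $f\in\B_b$.
\begin{enumerate}
\item[$(1)$] $P_Tf$ is $L$-differentiable. For $\xi=\phi(X_0)$, let $J$ solve
$$\d J(t)=\nn_{J(t)}\si(t,X(t))\,\d W(t),\qquad J_0=\xi,$$
and put $Z=\chi J$. Then
$$D_\phi^L(P_Tf)(\mu)=\E\Big[f(X_T)\int_0^T\big\<\{\si^*(\si\si^*)^{-1}\}(t,X(t))H(t),\d W(t)\big\>\Big],$$
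where
$$H(t)=\nn_{Z_t}b(t,X_t,\mu_t)+M_t^b(v_t^\xi)+\tau^{-1}J(t)1_{[0,\tau]}(t).$$
\item[$(2)$] There are an increasing function $C$ and a constant $c$ independent of $T$ such that \eqref{tv} and \eqref{grad} hold with
$$\kappa(r)=C(T)\big\{1+(T-r_0)^{-1/2}+r^{(p-2)/2}+K_2(c(1+r))\big\}.$$
If $\|\nn b(t,\xi,\mu)\|\le K_1(t)$, they hold with $\kappa=C(T)(T-r_0)^{-1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
For any $\xi\in\LL$, let $\dot h=\si^*(\si\si^*)^{-1}H$, which is adapted. By the product rule,
$$\d Z(t)=-\tau^{-1}J(t)1_{[0,\tau]}(t)\,\d t+\nn_{Z(t)}\si(t,X(t))\,\d W(t).$$
By the definition of $H$, this says that $Z=S(\xi,(M^bv^\xi-H,0))=v^\xi-w^h$. Since $Z_T=0$, we get $w^h_T=v_T^\xi$.

Lemma \ref{lin} and \eqref{mf} give $\|\bar J\|_p+|M^b_t(v^\xi_t)|\le C\|\xi\|_p$. Also $Z_t=0$ for $t\ge r_0+\tau$. So by $(B_1)$, H\"older's inequality and Lemma \ref{wp},
$$\|D^*h\|_2\le C\|[H]\|_2\le C\Big\{1+\tau^{-1/2}+\|\mu\|_p^{(p-2)/2}+\sup_{t\le r_0+\tau}K_2(\|\mu_t\|_p)\Big\}\|\xi\|_p.$$
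The last two terms are absent if $\nn b$ is bounded. Now apply Theorem \ref{main}. For (2), take $\tau=1\wedge(T-r_0)$, and let $c$ be the constant of Lemma \ref{wp} for the time $r_0+1$.
\end{proof}

\subsection{Degenerate noise}

Let $d=l+m$ and $\tau=T-r_0>0$, and consider
\begin{equation}\label{ham}
\begin{cases}\d X^{(1)}(t)=b^{(1)}(t,X(t))\,\d t,\\
\d X^{(2)}(t)=b^{(2)}(t,X_t,\mu_t)\,\d t+\si(t)\,\d W(t),\end{cases}
\end{equation}
where $\si(t)$ is now an invertible $m\times m$ matrix. Let $\nn^{(i)}$ be the gradient in the $i$-th component. Put $\rho(t)=t(\tau-t)^+$ and $N(t)=\nn^{(2)}b^{(1)}(t,X(t))$, and define
$$\dot L(t)=-L(t)\nn^{(1)}b^{(1)}(t,X(t)),\qquad L(0)=I,\qquad K_{t,s}=L(t)^{-1}L(s).$$
Besides {\bf(B)}, we need the following part of (H1) and (H2) of \cite{BRW}.

\paragraph{(H)} We have $b^{(1)}(t,\cdot)\in C^2$ and $\|\nn b\|+\|\nn^2b^{(1)}\|+\|\si^{-1}\|\le K_1(t)$. There are an $l\times m$ matrix $B$ and $\vv\in(0,1)$ such that
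\begin{equation}\label{pos}
\<\nn^{(2)}b^{(1)}(t,x)B^*e,e\>\ge(1-\vv)|B^*e|^2,\qquad t\ge0,\ x\in\R^d,\ e\in\R^l.
\end{equation}
There is $\theta=\theta(T)>0$ such that, a.s.\ for every initial value,
$$\int_0^\tau\rho(t)K_{\tau,t}BB^*K_{\tau,t}^*\,\d t\ge\theta I.$$

We first construct the control. Put
$$\pi=B^*L^*,\qquad Q=\int_0^\tau\rho LN\pi\,\d t,\qquad |e|_\pi^2=\int_0^\tau\rho|\pi e|^2\,\d t\quad(e\in\R^l).$$
Since $L$ and $L^{-1}$ are bounded, {\bf(H)} gives
\begin{equation}\label{coer}
\<Qe,e\>\ge(1-\vv)|e|_\pi^2,\qquad |e|\le C\theta^{-1/2}|e|_\pi,\qquad \|Q^{-1}\|\le C/\theta,\qquad \theta\le C\tau^3.
\end{equation}
Given $\xi\in\LL$ and $e\in\R^l$, define $Z$ and $Y^e$ by $Z_0=\xi$, $Y^e_0=0$ and, for $t\ge0$,
\begin{align*}
Z^{(2)}&=\chi\,\xi^{(2)}(0),& Z^{(1)}(t)&=L(t)^{-1}\Big(\xi^{(1)}(0)+\int_0^tLNZ^{(2)}\d s\Big),\\
Y^{e,(2)}&=\rho\pi e,& Y^{e,(1)}(t)&=L(t)^{-1}\int_0^tLNY^{e,(2)}\d s.
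\end{align*}
Both satisfy the linearization of the first equation in \eqref{ham}. Hence $Z=v^\xi-w^{h^0}$ and $Y^e=w^{ue}$ for the adapted controls
$$\dot h^0=\si^{-1}\big\{\nn_{Z_t}b^{(2)}+M_t^b(v_t^\xi)^{(2)}-\dot Z^{(2)}\big\},\qquad \dot ue=\si^{-1}\big\{\dot Y^{e,(2)}-\nn_{Y^e_t}b^{(2)}\big\},$$
where $\nn b^{(2)}$ is evaluated at $(t,X_t,\mu_t)$. For $t\ge\tau$ we have $Z(t)=(L(t)^{-1}y,0)$, where $y=L(\tau)Z^{(1)}(\tau)$, and $Y^e(t)=(L(t)^{-1}Qe,0)$. Therefore
\begin{equation}\label{hdeg}
h=h^0+uF,\qquad F=Q^{-1}y,
\end{equation}
satisfies $w^h_T=v_T^\xi-Z_T+Y^F_T=v^\xi_T$.

\begin{thm}\label{deg}
Assume {\bf(B)} and {\bf(H)} for \eqref{ham}. For every $f\in\B_b$, the function $P_Tf$ is $L$-differentiable, and \eqref{bis} holds with the control \eqref{hdeg} for $\xi=\phi(X_0)$. The estimates \eqref{tv} and \eqref{grad} hold with $\kappa=C(T)\tau^{3/2}/\theta$.
\end{thm}

Under (H2) of \cite{BRW} we may take $\theta=\theta_\tau$, where $(\theta_s)$ is the increasing function appearing there. Since $\tau^{3/2}/\theta_\tau\le\tau^2(\int_0^\tau\theta_s^2\d s)^{-1/2}$, this gives the estimates of \cite[Theorem 6.3]{BRW}.

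\begin{proof}
It remains to show that $h$ is admissible and to bound $D^*h$. The matrices $L$, $N$ and $Q$ are bounded, Lipschitz, G\^ateaux differentiable functions of the path $X$. By \eqref{DPhi} and \eqref{coer}, $F\in\mathbb D^{1,2}$. With $(e_i)$ the standard basis of $\R^l$, (M2) gives
\begin{equation}\label{div}
D^*h=D^*h^0+\sum_iF_iD^*(ue_i)-\sum_iD_{ue_i}F_i,
\end{equation}
the required integrability being a consequence of the bounds below. We show that each of the three terms has $L^2$ norm at most $C\tau^{3/2}\theta^{-1}\|\xi\|_p$.

From the definitions, $\|[\dot h^0]\|_2\le C\tau^{-1/2}\|\xi\|_p$. This suffices for the first term, as $\theta\le C\tau^3$. Next, $\bar Y^e\le C\tau^2|e|$ and $|\dot Y^{e,(2)}|\le C\tau|e|1_{[0,\tau]}$, so $[\dot u]\le C\tau^{3/2}$. Since $|F|\le C\|\xi\|/\theta$, conditioning on $\F_0$ bounds the second term.

The third term is the trace of the linear map $e\mapsto D_{ue}F$. So it suffices to bound the operator norm of this map for $|\cdot|_\pi$. If $e'\in\ker B^*$, then \eqref{pos} gives $\<NB^*e,e+\lambda e'\>\ge0$ for all real $\lambda$, so $NB^*e\perp e'$. Thus $NB^*=BB^+NB^*$, where $B^+$ is the pseudo-inverse of $B$, and
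\begin{equation}\label{Qform}
\<Qe',e''\>=\int_0^\tau\rho\<B^+N\pi e',\pi e''\>\,\d t,\qquad e',e''\in\R^l.
\end{equation}
Let $|e|_\pi=|e'|_\pi=|e''|_\pi=1$. By \eqref{coer} and the Cauchy--Schwarz inequality, $|e|\le C\theta^{-1/2}$ and $\int_0^\tau\rho|\pi e|\d t\le\tau^{3/2}$, and likewise for $e',e''$. Hence \eqref{DPhi} gives, on $[0,\tau]$,
$$|D_{ue}N|\le C|Y^e|\le C\tau^2\theta^{-1/2},\qquad |D_{ue}L|\le C\int_0^\tau|Y^e|\,\d t\le C\tau^{3/2}.$$
Differentiating $y$ and \eqref{Qform}, we obtain
$$|D_{ue}y|\le C\tau^{3/2}\|\xi\|,\qquad |\<(D_{ue}Q)e',e''\>|\le C(\tau^2+\tau^3)\theta^{-1/2}.$$
By \eqref{coer}, $|x|_\pi\le C\sup_{|e''|_\pi=1}\<Qx,e''\>$ for $x\in\R^l$. Apply this to $QF=y$ and then to $QD_{ue}F=D_{ue}y-(D_{ue}Q)F$. We get $|F|_\pi\le C\theta^{-1/2}\|\xi\|$ and
$$|D_{ue}F|_\pi\le C\big(\tau^{3/2}\theta^{-1/2}+\tau^2\theta^{-1}\big)\|\xi\|\le C\tau^{3/2}\theta^{-1}\|\xi\|.$$
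So \eqref{ctrl} holds, and Theorem \ref{main} applies.
\end{proof}

\section{Comparison with the printed formulas}

\subsection{The original controls}

Formula \eqref{bis} holds for every admissible control, so it also yields the weights of \cite{BRW}, corrected as in (a). Let $\tau=T-r_0$.

\paragraph{Additive noise.} Here $J(t)=\xi(0)$ for $t\ge0$. Thus Theorem \ref{nondeg} gives the weight of \cite[Theorem 6.2]{BRW}, with $M^b_t(v_t^\xi)$ in place of $M_t^b(Z_t)$.

\paragraph{Multiplicative noise.} Theorem 6.4 of \cite{BRW} uses the solution on $[0,\tau)$ of
$$\d U=(\Gamma-V)\,\d t+\nn_U\si\,\d W,\quad U_0=\xi,\qquad \Gamma=\nn_{U_t}b+M_t^b(U_t),\quad V=\frac{U}{\tau-t}.$$
The term $-V$ preserves the inequality defining $\mathscr K$. So \eqref{mf} gives $\sup_{t<\tau}|U(t)|\in L^p$, and then $\Gamma\in L^2(\d t\times\P)$ by $(B_1)$. By It\^o's formula, the drift of $|U|^2/(\tau-t)$ is
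$$-|V|^2+2\<V,\Gamma\>+\frac{|\nn_U\si|^2}{\tau-t}\le-\frac12|V|^2+C(|\Gamma|^2+|U|^2).$$
Hence $V\in L^2(\d t\times\P)$. It follows that $U(\tau-)$ exists and equals $0$. Extend $U$ by $0$. As in Theorem \ref{nondeg}, $U=v^\xi-w^h$ for $\dot h=\si^*(\si\si^*)^{-1}H$, where
$$H=V1_{[0,\tau)}+\Gamma1_{[\tau,T]}+M^b(v^\xi-U).$$
This is the printed weight with the last term added.

\paragraph{Degenerate noise.} Assume (H2) of \cite{BRW}, and put
$$Q(s)=\int_0^s\rho LN\pi\,\d t,\qquad \Theta(t)=\Big(\int_0^\tau\theta_s^2\,\d s\Big)^{-1}\int_0^{t\wedge\tau}\theta_s^2Q(s)^{-1}\d s.$$
Since $\|Q(s)^{-1}\|\le C/\theta_s$, the adapted process $\Theta$ is Lipschitz and has bounded Malliavin derivative. Add $\rho\pi\Theta\xi^{(1)}(0)$ to $Z^{(2)}$ in Section 5.3. The control \eqref{hdeg} is still admissible by (M2), and still satisfies $w^h_T=v_T^\xi$. Fubini's theorem gives
$$F=\Theta(\tau)\xi^{(1)}(0)+Q^{-1}\int_0^\tau\chi LN\xi^{(2)}(0)\,\d t.$$
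Thus $Z-Y^F$ is the process $\alpha$ of \cite[Section 6.3]{BRW}, and $h$ is the control used there.

\subsection{Counterexamples}

In all three examples $d=m=1$ and $\si=1$.

\begin{exa}[Correction (a)]
Take $b(t,\xi,\mu)=\int\eta(0)\mu(\d\eta)$, $\mu=\delta_0$, $\phi\equiv1$ and $f(\xi)=\sin\xi(0)$. The solution from the constant path $\vv$ is $\vv\e^t+W(t)$. So $D^L_\phi(P_Tf)(\mu)=\e^T\e^{-T/2}$, in agreement with Theorem \ref{nondeg}. The printed formulas of \cite[Theorems 6.2 and 6.4]{BRW} give $-(1+\tau/2)\e^{-T/2}$ and $-\tau^{-1}(\e^\tau-1)\e^{-T/2}$. Both remain wrong after a change of sign. The minus sign in \cite[Theorem 6.3]{BRW} is excluded by \eqref{bis}.
\end{exa}

\begin{exa}[Correction (b)]
Take $p=4$, $r_0=3$, $T=4$ and $b(\xi)=G(\xi(0),\xi(-3))$, where
$$G(x,y)=-\beta(y)^2\tanh x+\beta(y)\sech x\,\sin y,\qquad \beta(y)=(1+y^2)^{1/4}.$$
With $k=\beta(y)\sech x$, we have $\partial_xG\le k-k^2$ and $|\partial_yG|\le2+k$. Hence
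$$z(0)\nn_zb\le-k^2z(0)^2+2k|z(0)|\,\|z\|+2\|z\|^2\le3\|z\|^2.$$
Also $\|\nn b(\xi)\|\le C(1+\|\xi\|)$, so {\bf(B)} holds.

Start from a path $\eta_n$ with $\eta_n=2\pi n$ on $[-3,-1]$ and $\eta_n(0)=0$, and put $\beta_n=\beta(2\pi n)$. On $[0,2]$ we have $\d X=-\beta_n^2\tanh X\,\d t+\d W$, so $\E X(t)^2\le2$. The function
$$f_n(\xi)=\tanh\Big(\xi(-2)-\xi(-3)+\beta_n^2\int_{-3}^{-2}\tanh\xi(s)\,\d s\Big)$$
satisfies $f_n(X_4)=\tanh(W(2)-W(1))$. Let $\phi\equiv\psi$, where $\psi\ge0$ is a nonzero path supported in $[-2,-1]$. In Theorem \ref{nondeg}, $H$ vanishes outside $[1,2]$, and on this interval $H(t)\ge(\beta_n\sech X(t)-1)\psi(t-3)$. By the duality between $D$ and $D^*$,
$$D_\phi^L(P_4f_n)(\delta_{\eta_n})=\int_1^2\E\big[\sech^2(W(2)-W(1))H(t)\big]\d t\ge c\beta_n-\|\psi\|.$$
Here $c>0$ is independent of $n$, because $|X(t)|\vee|W(2)-W(1)|\le3$ with probability at least $2/3$. Since $|f_n|\le1$ and $\beta_n\to\infty$, neither \eqref{tv} nor \eqref{grad} holds with a constant $\kappa$.
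\end{exa}

\begin{exa}[Correction (c)]
Let $G(x,y)=xy/\sqrt{x^2+y^2}$ with $G(0,0)=0$. This function is $C^1$ in each variable separately, with bounded partial derivatives. So $b(\xi,\mu)=G(\xi(-r_0),\int\eta(-r_0)\mu(\d\eta))$ satisfies {\bf(B)} except for joint continuity. Take $r_0=2$, $T=3$ and $f(\xi)=\sin(\xi(-1)-\xi(-2))$. For the constant initial path $\vv$, we get $(P_3f)(\delta_\vv)=\e^{-1/2}\sin(|\vv|/\sqrt2)$. Thus $P_3f$ is not intrinsically differentiable at $\delta_0$.
\end{exa}

\end{document}
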